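\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\rd}{\,{\rm d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Cp}{Cap}

\begin{document}
\title{\textbf{Optimal positivity, smoothing and Harnack estimates\\ for very fast diffusion}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We obtain optimal forms of the local estimates of Bonforte and V\'azquez for nonnegative solutions of $\partial_tu=\Delta u^m$, $0<m<1$, $d\ge3$. For every integrable initial datum and at every time, the best local lower bound is determined, up to constants, by a capacity attached to the datum. The same capacity gives necessary and sufficient conditions for instantaneous local boundedness and for extinction in finite time. It also gives the optimal constant in the Harnack inequality for $m\le (d-2)/d$. We then prove that bounded local solutions satisfy a Harnack inequality that does not degenerate at extinction if and only if $m>(d-2)/(d+2)$. This is also the exact range of the logarithmic gradient estimate, previously known for $m>(d-1)/(d+3)$.
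\end{abstract}

\section*{\large Introduction}

This paper deals with nonnegative local solutions of the Fast Diffusion Equation (FDE)
\begin{equation}\label{FDE}
\partial_tu=\Delta u^m,\qquad 0<m<1,
\end{equation}
in dimension $d\ge3$, with no condition on the lateral boundary. The relevant exponents are
\[
m_s=\frac{d-2}{d+2},\qquad m_c=\frac{d-2}{d},\qquad p_c=\frac{d(1-m)}2,\qquad \ka=\frac1{1-m},\qquad q=\frac1m .
\]
For $m>m_c$, the local size of a solution is governed by the local mass of its datum. In the very fast range $m\le m_c$ the mass is not enough, because concentrated mass diffuses too slowly. We identify the quantity that replaces it, and we determine how far below $m_c$ a uniform Harnack inequality survives.

\subsection*{\large Precedents and problems}

\noindent{\sc Positivity.} Bonforte and V\'azquez \cite[Theorem 1.1]{BV} proved that
\begin{equation}\label{BVlow}
R^{-d}\int_{B_R(x_0)}u_0\le C_1\,(t/R^2)^{\ka}+C_2\,T^{\ka}R^{-2}\,t^{1-\ka}\,u^m(t,x_0),
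\end{equation}
where $T$ is the extinction time of $u$, or of an auxiliary Dirichlet problem. The estimate is empty when $T=\infty$, which happens for many integrable data. It is also empty after a critical time $t_*$ fixed by the mass. One would like to have the best lower bound for each datum and each time.

\medskip
\noindent{\sc Boundedness and extinction.} For $m\le m_c$, data in $L^p_{\rm loc}$ with $p>p_c$ produce locally bounded solutions \cite[Theorem 2.1]{BV}. For $m<m_c$, data in the Marcinkiewicz space $M^{p_c}(\RR^d)$ produce solutions of the Cauchy problem that vanish in finite time \cite{V1}. The exponents are sharp, but neither condition is necessary. See \cite{BF} for a recent survey.

\medskip
\noindent{\sc Harnack inequalities.} For $m>m_c$ there are forward, elliptic and backward intrinsic Harnack inequalities with universal constants, and in that form they fail below $m_c$ \cite{DGV1}. The substitutes in \cite{BV,DGV2,BS} have a constant that depends on a quotient $\sigma$ of an $L^1$ mean and an $L^p$ mean of the solution. In \cite[Theorem 3.2]{BV} it is a multiple of
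\begin{equation}\label{BVconst}
\sigma^{-\frac p{p-p_c}-\frac1m}.
\end{equation}
That inequality covers a time interval of length $t_*$, after which $\sigma$ has to be evaluated again. It therefore gives no uniform information as a solution approaches extinction.

Uniform information follows from Xu's estimate \cite{Xu} for solutions with $0<u\le M$,
\begin{equation}\label{Xu}
|\nabla\log u|\le C\big(R^{-1}+(M^{1-m}/t)^{1/2}\big),\qquad m>\frac{d-1}{d+3}.
\end{equation}
Sun and Yang \cite{SY} have recently covered all $0<m<1$, but for the weaker quantity $|\nabla u^\beta|$ with $\beta$ large, which does not give a Harnack inequality.

\subsection*{\large Results and organization}

(I) In Part I we attach to the datum a nonincreasing function $\cP(t)$, defined by means of a capacity of order $(2,\ka)$, and prove for all $0<m<1$ and all $t>0$ that
\[
\inf_{B_{2R}}u^m(t)\ge c\,R^{2-d}\,t^{\ka-1}\,\cP(Ct).
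\]
For every datum, the minimal solution satisfies the reverse inequality with other constants (Theorem \ref{thm.low}). This contains \eqref{BVlow} and characterizes the data that extinguish.

(II) In Part II we prove a local smoothing effect together with its converse (Theorem \ref{thm.up}).

(III) In Part III we replace \eqref{BVconst} by the optimal constant, for all $0<m\le m_c$ (Theorem \ref{thm.H1}). We then prove \eqref{Xu} for all $m>m_s$, along with forward, elliptic and backward Harnack inequalities that hold up to extinction, with a constant of optimal order (Theorem \ref{thm.H2}). Both \eqref{Xu} and the elliptic inequality fail for $m\le m_s$ (Theorem \ref{thm.fail}).

A concluding section gives a panorama and describes the origin of the methods. Three facts of potential theory are proved in the Appendixes.

\medskip
\noindent{\sc Notations.} A \emph{local solution} in $[0,T]\times\Omega$ is a function $u\ge0$ which, for every ball $B'\Subset\Omega$, is a limit in $C([0,T];L^1(B'))$ of solutions that are positive and continuous in $[0,T]\times\overline{B'}$ and smooth in $(0,T]\times B'$. We put $u_0=u(0)$. This class contains the continuous weak solutions, and the usual solutions of the Cauchy and Dirichlet problems with (locally) integrable data. Locally bounded solutions are continuous for $t>0$, and on compact subcylinders they are the limits of the classical solutions with data $u+\ve$ on the parabolic boundary. For this basic theory see \cite{DK,HP,V2}.

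Balls $B_r$ are centered at a fixed point $x_0$ unless another center is shown. Sets are Borel, and suprema and infima of functions are essential ones. The constants $c,C>0$ depend only on $m,d$, and on $p$ when it appears; $X\asymp Y$ means $cY\le X\le CY$. The Newtonian potential is denoted by $I=(-\Delta)^{-1}$. The exponents $\ka$ and $q$ are conjugate, $m\ka=\ka-1$, and $2\ka=d/p_c$. For $0<\rho\le1$ we set
\[
\omega(\rho)=\rho^{d-2\ka}\ \text{ if }m<m_c,\qquad
\omega(\rho)=\big(\log(e/\rho)\big)^{1-d/2}\ \text{ if }m=m_c,\qquad
\omega(\rho)=1\ \text{ if }m>m_c .
\]

\section{\large Part I. Optimal lower bounds}

For $E\subset B_R$ define the capacity
\[
\Cp_R(E)=\inf\Big\{\int g^\ka:\ g\ge0,\ \ g=0\text{ outside }B_{5R},\ \ Ig\ge1\text{ on }E\Big\}.
\]
It is monotone and countably subadditive. By Appendix A1, for $0<\rho\le1$ and any $x$,
\begin{equation}\label{capsize}
\Cp_R(E)\ge cR^{d-2\ka}\omega(\rho)\ \text{ if }|E|\ge|B_{\rho R}|,\qquad
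\Cp_R(B_{\rho R}(x)\cap B_R)\le CR^{d-2\ka}\omega(\rho).
\end{equation}
Note that $\omega(\rho)\le\rho^{d-2\ka}$. For $f\ge0$, let $\cN(f;B_R)$ be the least $N\in[0,\infty]$ such that
\[
\int_Kf\le N\Cp_R(K)\qquad\text{for all }K\subset B_R .
\]
The \emph{residual capacity} of $u_0$ at time $t$ is
\begin{equation}\label{defP}
\cP(t)=\inf\big\{\Cp_R(E):\ E\subset B_R,\ \ \cN(u_0\one_{B_R\setminus E};B_R)\le t^\ka\big\}.
\end{equation}
We call the sets $E$ in \eqref{defP} \emph{admissible}. Thus $\cP(t)$ measures the part of the datum that is too concentrated to have disappeared by time $t$.

As in \cite{BV}, the \emph{minimal solution} $v$ is the solution in $B_{5R}$ with datum $u_0\one_{B_R}$ and zero lateral values. Its extinction time is denoted by $T_{\min}\in[0,\infty]$.

\begin{thm}\label{thm.low}
Let $0<m<1$ and $0\le u_0\in L^1(B_R)$. For all $t>0$,
\begin{equation}\label{twosided}
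c\,R^{2-d}\,t^{\ka-1}\,\cP(Ct)\ \le\ \inf_{B_{2R}}v^m(t)\ \le\ C\,R^{2-d}\,t^{\ka-1}\,\cP(ct).
\end{equation}
The lower bound holds, for $0<t\le T$, for every local solution in $[0,T]\times\Omega$ with $B_{5R}\Subset\Omega$ whose datum equals $u_0$ in $B_R$. Moreover,
\begin{equation}\label{Tmin}
T_{\min}\asymp\cN(u_0;B_R)^{1-m}.
\end{equation}
\end{thm}

\noindent{\bf Reduction by scaling.} The change $\widehat u(t,x)=R^{2\ka}u(t,x_0+Rx)$ preserves the equation and $\cN$, and it multiplies capacities and $\cP$ by $R^{2\ka-d}$. In the proofs we may therefore take $x_0=0$ and $R=1$.

\subsubsection*{\large Comparison with the known estimates}

If $E$ is admissible for $\cP(Ct)$, then \eqref{Tmin} gives
\[
\int_{B_R}u_0\le (Ct)^\ka\Cp_R(B_R)+CT_{\min}^\ka\Cp_R(E).
\]
Taking the infimum over $E$ and using \eqref{twosided}, we recover \eqref{BVlow}, with $\inf_{B_{2R}}u^m(t)$ in place of the central value. (The outer radius is $5R$ here and $3R$ in \cite{BV}.)

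The theorem also covers data for which \eqref{BVlow} says nothing. Take $m<m_c$, $R=1$ and $u_0=|x|^{-a}$ with $2\ka<a<d$. Then $T_{\min}=\infty$, while \eqref{capsize} gives $\cP(t)\asymp t^{-\ka(d-2\ka)/(a-2\ka)}$ for $t\ge1$, with constants depending also on $a$.

To state the consequence in Lebesgue spaces, put
\begin{equation}\label{sigma}
a_1=\frac{\|u_0\|_{L^1(B_R)}}{|B_R|},\qquad a_p=\frac{\|u_0\|_{L^p(B_{4R})}}{|B_R|^{1/p}}\quad(p>1),\qquad
\sigma=\frac{a_1}{a_p}\le1,\qquad t_*=c_*R^2a_1^{1-m},
\end{equation}
where $c_*=c_*(m,d)$ is small. We write $p'=p/(p-1)$.

\begin{cor}\label{cor.Lp}
Let $u$ be a local solution with $B_{5R}\Subset\Omega$, and let $p>1$ and $\sigma>0$. Then
\begin{equation}\label{lowLp}
\inf_{B_{2R}}u(t)\ge c\,\omega(\sigma^{p'/d})^{1/m}\,(t/R^2)^\ka\qquad\text{for }0<t\le\min\{t_*,T\}.
\end{equation}
The dependence on $\sigma$ is optimal.
\end{cor}

For $m<m_c$ the factor is $\sigma^{\beta/m}$, where
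\begin{equation}\label{beta}
\beta=\frac{1-1/p_c}{1-1/p}.
\end{equation}
The factor in \cite{BV} is $\sigma^{1/m}$, for $p\ge p_c$. Here $\beta<1$ when $p>p_c$, and the exponents $1<p<p_c$ are allowed too.

\begin{proof}
Let $R=1$ and let $E$ be admissible for $\cP(Ct)$. If $c_*$ is small, then $\int_{B_1\setminus E}u_0\le(Ct)^\ka\Cp_1(B_1)\le a_1|B_1|/2$. H\"older's inequality gives $|E|\ge(\sigma/2)^{p'}|B_1|$, and \eqref{capsize} yields \eqref{lowLp}. For $u_0=\rho^{-d}\one_{B_\rho}$ we have $a_1=1$, $\sigma^{p'/d}=\rho$ and $\cP\le C\omega(\rho)$. By \eqref{twosided}, the minimal solution then satisfies the reverse inequality.
\end{proof}

\begin{cor}\label{cor.Cauchy}
Let $0<m<m_c$ and $0\le u_0\in L^1_{\rm loc}(\RR^d)$. Let $\Cp_\infty$ be the Riesz capacity, defined as $\Cp_R$ but with no restriction on the support of $g$. The extinction time $T(u_0)\in[0,\infty]$ of the Cauchy problem satisfies
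\[
T(u_0)^\ka\asymp\sup\Big\{\frac1{\Cp_\infty(K)}\int_Ku_0:\ K\text{ bounded},\ |K|>0\Big\}.
\]
In particular, the solution vanishes in finite time if and only if this supremum is finite.
\end{cor}

\begin{proof}
The solution is the increasing limit of the minimal solutions as $R\to\infty$, so $T(u_0)=\sup_RT_{\min}$. Since $|y|^{2-d}$ belongs to $L^q$ near infinity, $I(g\one_{\RR^d\setminus B_{5R}})\to0$ locally uniformly for every $g\in L^\ka$. Hence $\Cp_R(K)\downarrow\Cp_\infty(K)$ for bounded $K$. Now use \eqref{Tmin}.
\end{proof}

\subsection{\large The flux of the minimal solution}

In the rest of Part I, $R=1$, $B=B_5$, $\Cp=\Cp_1$ and $\cN(f)=\cN(f;B_1)$. For $0\le f\in L^1(B_1)$, let $v_f$ be the solution in $B$ with datum $f$ and zero lateral values, extended by zero outside $B$. The map $f\mapsto v_f(t)$ is an order-preserving contraction in $L^1$. We use three more standard properties.

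First, for $\psi\in C^2(\overline B)$ vanishing on $\partial B$,
\begin{equation}\label{weak}
\int v_f(t)\psi-\int v_f(s)\psi=\int_s^t\!\!\int_B v_f^m\Delta\psi .
\end{equation}

Second, $t^{-\ka}v_f(t)$ is nonincreasing in $t$, by B\'enilan and Crandall \cite{BC}. Now \eqref{weak} says that $\int_s^{s+\tau}v_f^m\rd t$ is the Green potential of $v_f(s)-v_f(s+\tau)$, so it is at most $Iv_f(s)$. Using the monotonicity with $s$ as the origin of time, we get
\begin{equation}\label{green}
v_f(s+\tau)\le\big(\ka\,Iv_f(s)/\tau\big)^q\qquad\text{in }B .
\end{equation}

Third, Aleksandrov's reflection principle gives $v_f(t,x)\ge v_f(t,y)$ when $|y|\ge|x|+2$. Indeed, the hyperplane bisecting $x$ and $y$ then leaves $B_1$ on the side of $x$, and one compares $v_f$ with its reflection in the cap of $B$ that contains $y$. Consequently,
\begin{equation}\label{aleks}
F_f(t):=\int_{B_5\setminus B_4}v_f^m(t)\le C\inf_{B_2}v_f^m(t).
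\end{equation}

The next two lemmas bound the time integral of $F_f$ from both sides.

\begin{lem}[Flux from below]\label{lem.below}
For every $\tau>0$,
\[
\inf_{E\subset B_1}\Big\{\int_{B_1\setminus E}f+\tau^\ka\Cp(E)\Big\}\le C\int_0^\tau F_f\rd t .
\]
\end{lem}

\begin{proof}
Let $s=c_0\tau^\ka$, with $c_0\le1$ to be fixed. Consider
\[
J(h)=\int h-\frac{s^{1-q}}q\int_B(Ih)^q,\qquad 0\le h\le f .
\]
The constraint set is convex and weakly compact in $L^1$. The functional is concave and, by Fatou's lemma, upper semicontinuous. So it has a maximizer $h$, and $J(h)\ge J(0)=0$. Comparing $h$ with $(1-\ve)h$ gives
\begin{equation}\label{EL}
\int_B(Ih)^q\le s^{q-1}\int h .
\end{equation}
Put $g=(Ih/s)^{q-1}\one_B$ and $E=B_1\cap\{Ig\ge1\}$. Comparing $h$ with $h+\ve\phi$, where $\phi=\min\{f-h,1\}\one_{B_1\setminus E}$, gives $\int\phi\,(1-Ig)\le0$. Hence $h=f$ a.e.\ in $B_1\setminus E$. Also $s\Cp(E)\le s\int g^\ka\le\int h$ by \eqref{EL}. Therefore
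\begin{equation}\label{cut}
\int_{B_1\setminus E}f+s\Cp(E)\le2\int h .
\end{equation}

By \eqref{green}, \eqref{EL} and the identity $\ka(q-1)=q$,
\[
\int v_h(\tau)\le\ka^qc_0^{\,q-1}\int h\le\frac12\int h
\]
if $c_0$ is small. Take in \eqref{weak} a cut-off $0\le\psi\le1$ equal to $1$ in $B_4$. We obtain $\frac12\int h\le C\int_0^\tau F_h\le C\int_0^\tau F_f$. Together with \eqref{cut}, this proves the lemma.
\end{proof}

For the opposite bound we need test functions adapted to the capacity. By Appendix A2, if $E\subset B_1$ and $\gamma>\Cp(E)$, there are $\varphi_j\in C_c^\infty(B_{3/2})$ such that
\begin{equation}\label{test}
\begin{gathered}
0\le\varphi_j\le1,\qquad\varphi_j\to1\ \text{ a.e. in }E,\qquad\int\Gamma_j^\ka\le C\gamma,\\
\text{where}\quad\Gamma_j=\varphi_j+|\nabla\varphi_j|+|\nabla\varphi_j|^2+|\Delta\varphi_j| .
\end{gathered}
\end{equation}

\begin{lem}[Flux from above]\label{lem.above}
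Let $E\subset B_1$ and $h=f\one_{B_1\setminus E}$. For every $\tau>0$,
\[
\int_0^\tau\!\!\int_{B\setminus B_{3/2}}(v_f^m-v_h^m)\le C\tau^\ka\Cp(E).
\]
\end{lem}

\begin{proof}
Let $\gamma>\Cp(E)$ and $\psi_j=\frac1{2d}(25-|x|^2)(1-\varphi_j)^{2\ka}$. Since $2\ka-2=2\ka m$,
\[
\Delta\psi_j\le-\one_{B\setminus B_{3/2}}+C\Gamma_j\psi_j^m .
\]
Let $Y$ be the maximum over $t\in[0,\tau]$ of
\[
\int(v_f-v_h)(t)\,\psi_j+\int_0^t\!\!\int_{B\setminus B_{3/2}}(v_f^m-v_h^m).
\]
We have $0\le v_f^m-v_h^m\le(v_f-v_h)^m$. So \eqref{weak} and H\"older's inequality give $Y\le\int_Ef\psi_j+C\gamma^{1/\ka}\tau Y^m$. By Young's inequality, $Y\le C\int_Ef\psi_j+C\gamma\tau^\ka$. Let $j\to\infty$, and then $\gamma\downarrow\Cp(E)$.
\end{proof}

\subsection{\large Upper bound for the extinction time}

\begin{lem}\label{lem.ext}
If $N=\cN(f)<\infty$, then $v_f(t)=0$ for $t\ge CN^{1-m}$.
\end{lem}

\begin{proof}
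We use the following inequality of Maz'ya--Verbitsky type, proved in Appendix A3:
\begin{equation}\label{MV}
I\big(\one_B(If)^q\big)\le CN^{q-1}If\qquad\text{in }B .
\end{equation}
Suppose that $Iv_f(t_k)\le2^{-k}If$ in $B$. This is true for $k=0$ and $t_0=0$. By \eqref{green} and \eqref{MV},
\[
Iv_f(t_k+\tau)\le C\tau^{-q}2^{-kq}N^{q-1}If\qquad\text{in }B .
\]
So the hypothesis holds for $k+1$ at $t_{k+1}=t_k+C(2^{-k}N)^{1-m}$. The times $t_k$ stay below $CN^{1-m}$, and $\int v_f(t_k)\le C\inf_BIv_f(t_k)\to0$.
\end{proof}

\subsection{\large Proof of Theorem \ref{thm.low}}

\noindent$\bullet$ {\sc Step 1.} {\sl The upper bound.} Let $E$ be admissible for $\cP(ct)$ and let $h=u_0\one_{B_1\setminus E}$. If $c$ is small, $v_h$ vanishes from time $t/2$ on, by Lemma \ref{lem.ext}. Time monotonicity and Lemma \ref{lem.above} give
\[
t\inf_{B_2}v^m(t)\le C\int_{t/2}^t\int_{B_2\setminus B_{3/2}}v^m\le Ct^\ka\Cp(E).
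\]
Take the infimum over $E$.

\medskip
\noindent$\bullet$ {\sc Step 2.} {\sl A set of small capacity.} Fix $t>0$ and put $\gamma=t^{1-\ka}\inf_{B_2}v^m(t)$. For $E\subset B_1$ let $f=u_0\one_E$. Lemma \ref{lem.above} applies with $h=0$. By \eqref{aleks} and time monotonicity, $F_f(s)\le C\gamma s^{\ka-1}$ for $s\ge t$. Hence, for $\tau\ge t$,
\[
\int_0^\tau F_f\le Ct^\ka\Cp(E)+C\gamma\tau^\ka .
\]
Write $\mu(K)=\int_Ku_0$. Choose $\tau=\Lambda t$ with $\Lambda=\Lambda(m,d)$ large, and put $S=\tau^\ka$. Lemma \ref{lem.below} gives
\begin{equation}\label{contract}
\inf_{E'\subset B_1}\big\{\mu(E\setminus E')+S\Cp(E')\big\}\le\tfrac12S\Cp(E)+C\gamma S\qquad\text{for every }E\subset B_1 .
\end{equation}
Now let $E$ minimize $\mu(B_1\setminus E)+S\Cp(E)$ up to an error $\ve S$. Comparison with the sets $E\cap E'$ shows that the left-hand side of \eqref{contract} is at least $S\Cp(E)-\ve S$. Thus
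\begin{equation}\label{capE}
\Cp(E)\le C\gamma+2\ve .
\end{equation}
Comparison with the sets $E\cup K$, together with subadditivity, shows that
\begin{equation}\label{almost}
\mu(K\setminus E)\le S\Cp(K)+\ve S\qquad\text{for every }K\subset B_1 .
\end{equation}

\noindent$\bullet$ {\sc Step 3.} {\sl The lower bound.} Take a maximal family of disjoint sets $K_i\subset B_1\setminus E$ with $\mu(K_i)>2S\Cp(K_i)$. The family is countable because $\mu$ is finite. By \eqref{almost}, its union $Z$ satisfies
\[
2S\Cp(Z)\le\mu(Z)\le S\Cp(Z)+\ve S,
\]
so $\Cp(Z)\le\ve$. By maximality, $\cN(u_0\one_{B_1\setminus(E\cup Z)})\le2S\le(2\tau)^\ka$. Then \eqref{capE} gives $\cP(2\Lambda t)\le C\gamma+3\ve$. Letting $\ve\to0$ completes the proof of \eqref{twosided}.

Every local solution satisfies $u\ge v$. This is the comparison principle for the classical approximations of $u$, and it passes to the limit by the $L^1$ contraction.

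\medskip
\noindent$\bullet$ {\sc Step 4.} {\sl The extinction time.} Lemma \ref{lem.ext} is one half of \eqref{Tmin}. If $t>T_{\min}$, then $\cP(Ct)=0$ by \eqref{twosided}. So there are admissible sets $E_j$ with $\Cp(E_j)\to0$, and $|E_j|\to0$ by \eqref{capsize}. Passing to the limit in $\mu(K\setminus E_j)\le(Ct)^\ka\Cp(K)$ gives $\cN(u_0)\le(Ct)^\ka$.\qed

\medskip
\noindent{\bf Remark.} If $u_0$ is supported in $B_{R/2}$, we may take $E\subset B_{R/2}$, and $\varphi_j$ supported in $B_{3R/4}$. Step 1 then bounds $\inf_{B_R}v^m(t)$ as well. Hence the optimality statements of this paper remain true with the infimum taken over $B_R$.

\section{\large Part II. Optimal upper bounds}

The quantity $\cN$, computed on small balls, decides whether a solution becomes bounded.

\begin{thm}\label{thm.up}
Let $0<m<1$, let $u$ be a local solution in $[0,T]\times\Omega$, and let $0<t\le T$.

{\rm(i)} If $B_r\Subset\Omega$ and $\cN(u_0;B_r)\le c\,t^\ka$, then $\ \sup_{B_{r/2}}u(t)\le C(t/r^2)^\ka$.

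{\rm(ii)} Conversely, if $B_{2r}\Subset\Omega$, then $\ \cN(u_0;B_r)\le C\big(t^\ka+r^{2\ka}\sup_{B_{2r}}u(t)\big)$.

\noindent In particular, each $u(t)$, $0<t\le T$, is bounded in some neighbourhood of $x_0$ if and only if $\cN(u_0;B_r)\to0$ as $r\to0$.
\end{thm}

For $\max\{1,p_c\}<p\le\infty$, H\"older's inequality and \eqref{capsize} give
\begin{equation}\label{NLp}
\cN(u_0;B_r)\le Cr^{2\ka-d/p}\|u_0\|_{L^p(B_r)} .
\end{equation}
Let $p$ be finite and $B_{4R}\Subset\Omega$. Apply (i) around each point of $B_{3R}$, with the largest $r\le R$ allowed by \eqref{NLp}. This gives back the smoothing effect of \cite{BV}:
\begin{equation}\label{upLp}
\sup_{B_{3R}}u(t)\le C\Big(\frac t{R^2}\Big)^\ka\Big(1+\frac{t_p}t\Big)^{\frac{\ka p}{p-p_c}},\qquad t_p=R^2a_p^{1-m}.
\end{equation}
For $m<m_c$, \eqref{capsize} also gives $\cN(u_0;B_r)\le C\|u_0\|_{M^{p_c}(B_r)}$. So the theorem covers the endpoint $p=p_c$ too.

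\subsection{\large A local comparison estimate}

The next lemma is a quantitative form of the uniqueness argument of Herrero and Pierre \cite{HP}.

\begin{lem}\label{lem.HP}
Let $u,\widetilde u$ be local solutions in $[0,t]\times B_r$ with $u(0)\le\widetilde u(0)$. Then
\[
\int_0^t(u^m-\widetilde u^m)_+\rd s\le Ct^\ka r^{-2m\ka}\qquad\text{a.e. in }B_{r/2}.
\]
\end{lem}

\begin{proof}
Let $r=1$. Kato's inequality $\partial_t(u-\widetilde u)_+\le\Delta(u^m-\widetilde u^m)_+$ holds in distributions for classical solutions, and therefore for their limits. Test it with $\psi=\chi^{2\ka}$, where $\chi\in C_c^\infty(B_1)$ is a cut-off equal to $1$ in $B_{3/4}$. Since $|\Delta\psi|\le C\psi^m$, the number $Y=\max_{s\le t}\int(u-\widetilde u)_+(s)\psi$ satisfies $Y\le CtY^m$. So $Y\le Ct^\ka$.

Integrating Kato's inequality in time shows that $\int_0^t(u^m-\widetilde u^m)_+\rd s$ is subharmonic. Its integral over $B_{3/4}$ is at most $CtY^m\le Ct^\ka$. The mean value inequality ends the proof.
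\end{proof}

\subsection{\large Proof of Theorem \ref{thm.up}}

By scaling we take $r=1$.

(i) Let $u_n$ be classical approximations of $u$ in $[0,t]\times\overline{B_1}$. Let $\overline u_n\ge u_n$ be the solution in $B_1$ with datum $u_n(0)$ and constant lateral value $\max u_n$. For $\lambda>1$, the solution $\lambda^\ka\overline u_n(s/\lambda,x)$ has larger initial and lateral data than $\overline u_n$. Hence $s^{-\ka}\overline u_n(s)$ is nonincreasing. Let $v_n$ be the minimal solution with datum $u_n(0)\one_{B_1}$. By Lemma \ref{lem.HP}, in $B_{1/2}$,
\[
c\,t\,u_n^m(t)\le\int_{t/2}^t\overline u_n^m\rd s\le\int_{t/2}^tv_n^m\rd s+Ct^\ka .
\]
As $n\to\infty$, $v_n$ converges in $C([0,t];L^1)$ to the minimal solution $v$. By Lemma \ref{lem.ext} and the hypothesis, $v$ vanishes from time $t/2$ on. Hence $u^m(t)\le Ct^{\ka-1}$ in $B_{1/2}$.

(ii) Let $E\subset B_1$ and $\gamma>\Cp(E)$. Put $\psi=\varphi_j^{2\ka}$, with $\varphi_j$ as in \eqref{test}, so that $|\Delta\psi|\le C\Gamma_j\psi^m$. By the equation, $Y=\max_{s\le t}\int u(s)\psi$ satisfies $Y\le\int u(t)\psi+C\gamma^{1/\ka}tY^m$. Since $\int\psi\le C\gamma$, we get
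\[
\int u_0\,\varphi_j^{2\ka}\le Y\le C\gamma\Big(\sup_{B_2}u(t)+t^\ka\Big).
\]
Let $j\to\infty$, and then $\gamma\downarrow\Cp(E)$.

In the last assertion, sufficiency follows from (i). Necessity follows from (ii) by letting first $r\to0$ and then $t\to0$.\qed

\section{\large Part III. Harnack inequalities}

In the next two theorems $u$ is a local solution in $[0,T]\times\Omega$ and $B_{5R}\Subset\Omega$. We begin with the optimal version of \eqref{BVconst}, in the notation \eqref{sigma}.

\begin{thm}\label{thm.H1}
Let $0<m\le m_c$, $p>p_c$, $\sigma>0$ and $0<\ve<1$. For all $s,t\in[\ve t_*,t_*]$ with $s,t\le T$,
\begin{equation}\label{H1}
\sup_{B_R}u(t)\le C_\ve\,\sigma^{-\frac p{p-p_c}}\,\omega(\sigma^{p'/d})^{-\frac1m}\,\inf_{B_{2R}}u(s).
\end{equation}
The dependence on $\sigma$ is optimal.
\end{thm}

Thus the term $1/m$ in \eqref{BVconst} becomes $\beta/m$ when $m<m_c$, with $\beta<1$ given by \eqref{beta}. When $m=m_c$, the factor $\sigma^{-1/m}$ becomes $(\log(e/\sigma))^{d/2}$.

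\begin{proof}
We have $t_p/t\le C_\ve\sigma^{m-1}$, so \eqref{H1} follows from \eqref{lowLp} and \eqref{upLp}. For optimality take $R=1$, $\rho$ small, and the minimal solution with datum
\[
u_0=\rho^{-d}\one_{B_\rho}+r^{-2\ka}\one_{B_r},\qquad r^{2\ka-d/p}=\rho^{d/p'} .
\]
Since $d/p<2\ka\le d$, we have $r\le\rho$, $1\le a_1\le2$ and $\sigma\asymp\rho^{d/p'}$. Also $\cN(u_0;B_r)\ge c$. If $c_*$ is small, Theorem \ref{thm.up}(ii) gives $\sup_{B_1}v(t_*)\ge cr^{-2\ka}\asymp\sigma^{-p/(p-p_c)}$. On the other hand, \eqref{twosided} gives $\inf_{B_2}v(t_*)\le C\omega(\rho)^{1/m}$. By the remark that closes Part I, we may decrease $R$ slightly, so that $B_{5R}$ is compactly contained in the domain of $v$.
\end{proof}

\noindent{\bf Inequalities up to extinction.} The next result involves no quotient of norms, no critical time and no lower bound for the solution.

\begin{thm}\label{thm.H2}
Let $m_s<m<1$ and suppose that $u\le M$ in $[0,T]\times B_{3R}$. For $0<t\le T$ put $\ell=\min\{R,(t/M^{1-m})^{1/2}\}$. Then
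\begin{equation}\label{grad}
|\nabla u|\le\frac C\ell\,u,\qquad|\partial_t(u^{1-m})|\le\frac C{\ell^2}\qquad\text{a.e. in }(0,T]\times B_{2R}.
\end{equation}
Moreover, whenever $s\le T$ and $|s-t|\le c\,\ell^2\big(\sup_{B_R}u(t)\big)^{1-m}$,
\begin{equation}\label{H2}
\sup_{B_R}u(t)\le C\,\cH(R/\ell)\inf_{B_{2R}}u(s),\qquad
\cH(L)=\begin{cases}L^{(d-2)/m}&\text{if }m<m_c,\\ L^d(\log(eL))^{d/2}&\text{if }m=m_c,\\ L^{2\ka}&\text{if }m>m_c.\end{cases}
\end{equation}
The growth of $\cH$ is optimal.
\end{thm}

For instance, let $m_s<m<m_c$ and $u_0\in L^p(B_{4R})$ with $p>p_c$. Applying the theorem on $[t/2,t]$, with $M$ given by \eqref{upLp}, we get
\[
\sup_{B_R}u(t)\le C\Big(1+\frac{t_p}t\Big)^{\frac{p(d-2)}{2m(p-p_c)}}\inf_{B_{2R}}u(t)\qquad\text{for all }0<t\le T .
\]
From time $t_p$ on the constant is universal, whatever the lateral data are.

The restriction on $m$ cannot be relaxed.

\begin{thm}\label{thm.fail}
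Let $0<m\le m_s$. Let $u$ be the solution in the unit ball with $u_0^m=1-|x|^2$ and zero lateral values, and let $T$ be its extinction time. Then $u\le1$ and, for every $0<r<1$,
\[
\limsup_{t\uparrow T}\frac{u(t,0)}{\inf_{B_r}u(t)}=\infty .
\]
Hence neither \eqref{H2} nor the first inequality in \eqref{grad} holds, with any constant.
\end{thm}

\subsection{\large A Liouville theorem}

We work with $w=u^m$, which solves $\partial_t(w^q)=\Delta w$. This equation is invariant under
\begin{equation}\label{rescale}
w\ \longmapsto\ a^{-1}w(t_1+a^{q-1}\rho^2t,\ x_1+\rho x),\qquad a=w(t_1,x_1),\quad\rho>0 .
\end{equation}
For $0<N\le\infty$, let $\cA_N$ be the set of positive smooth solutions in $(-N,0]\times B_N(0)$ such that
\[
w(0,0)=1,\qquad|\nabla\log w|\le2 .
\]
The class $\cA_\infty$ is invariant under \eqref{rescale} with $\rho=1$ and $t_1\le0$. Its elements are not assumed to be bounded.

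\begin{lem}\label{lem.comp}
Let $0<m<1$.

{\rm(i)} If $w_j\in\cA_{N_j}$ and $N_j\to\infty$, the value $N_j=\infty$ being allowed, then a subsequence converges in $C^\infty_{\rm loc}((-\infty,0]\times\RR^d)$ to an element of $\cA_\infty$.

{\rm(ii)} Every $w\in\cA_\infty$ satisfies $\partial_tw\le0$ and $\Delta w\le0$.
\end{lem}

\begin{proof}
(i) Fix $\tau_0>0$. Let $0<\tau\le\tau_0$ and $u=w_j^q$ with $j$ large. We apply Theorem \ref{thm.up} on the time interval $[-\tau,0]$. Its part (ii), with $r=1$, gives $\int_{B_1}u(-\tau)\le C(1+\tau^\ka)$.

Next take $r=\Lambda\sqrt\tau$, with $\Lambda=\Lambda(m,d)$ so large that the conclusion of part (i) contradicts $u(0,0)=1$. Then $\cN(u(-\tau);B_r)>c\tau^\ka$, and \eqref{NLp} with $p=\infty$ gives $\sup_{B_r}u(-\tau)\ge c$.

By these two facts and the gradient bound, the $w_j$ are bounded above and away from zero on compact subsets of $(-\infty,0]\times\RR^d$. The equation is uniformly parabolic there, and the interior De Giorgi--Nash and Schauder estimates give compactness.

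(ii) Let $u=w^q$, $t_1<0$ and $\lambda>1$. The solution $\widetilde u(t)=\lambda^\ka u(t_1+(t-t_1)/\lambda)$ lies above $u$ at time $t_1$. Lemma \ref{lem.HP} with $r\to\infty$ gives $\widetilde u\ge u$ for $t_1\le t\le0$. Differentiating at $\lambda=1$, we get $\partial_tu\le\ka u/(t-t_1)$. Let $t_1\to-\infty$.
\end{proof}

\begin{prop}\label{prop.Liou}
If $m_s<m<1$, the only element of $\cA_\infty$ is $w\equiv1$.
\end{prop}

\begin{proof}
We use moving spheres, simultaneously for all elements of $\cA_\infty$. The Kelvin transform
\[
w_\lambda(t,x)=(\lambda/|x|)^{d-2}\,w(t,\lambda^2x/|x|^2)
\]
satisfies
\begin{equation}\label{kelvin}
\Delta w_\lambda=(\lambda/|x|)^{\delta}\,\partial_t(w_\lambda^q),\qquad\delta=d+2-q(d-2).
\end{equation}
The hypothesis $m>m_s$ means exactly that $\delta>0$. Call $\lambda>0$ \emph{good} if
\[
w_\lambda(0,y)\le w(0,y)\qquad\text{for all }|y|\ge\lambda\text{ and all }w\in\cA_\infty .
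\]
This is equivalent to $w_\lambda(0,x)\ge w(0,x)$ for $0<|x|\le\lambda$. By the invariance of $\cA_\infty$, for a good $\lambda$ these inequalities hold at all times $t\le0$ and for spheres with any center. Since $w$ is positive and superharmonic, we also have
\begin{equation}\label{superh}
w(0,y)\ge(L/|y|)^{d-2}\min_{\partial B_L}w(0,\cdot)\qquad\text{for }|y|\ge L .
\end{equation}

\noindent$\bullet$ {\sc Step 1.} {\sl Small radii are good.} Let $r_0=(d-2)/4$. By the gradient bound, $|y|^{(d-2)/2}w(0,y)$ is nondecreasing along rays in $B_{r_0}$. This gives $w_\lambda\le w$ for $\lambda\le|y|\le r_0$. For $|y|\ge r_0\ge\lambda$ we have
\[
w_\lambda(0,y)\le e^{2r_0}(\lambda/|y|)^{d-2},\qquad w(0,y)\ge e^{-2r_0}(r_0/|y|)^{d-2},
\]
the second by \eqref{superh}. So every sufficiently small $\lambda$ is good.

Let now $\lambda$ be the supremum of the numbers $\lambda'$ such that all radii in $(0,\lambda')$ are good. Suppose that $\lambda<\infty$. By continuity, $\lambda$ is good.

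\medskip
\noindent$\bullet$ {\sc Step 2.} {\sl Strict inequalities.} Let $w\in\cA_\infty$ and $z=w_\lambda-w$. We claim that
\begin{equation}\label{strict}
z(0,\cdot)>0\ \text{ in }B_\lambda\setminus\{0\},\qquad\partial_rz(0,\cdot)<0\ \text{ on }\partial B_\lambda,\qquad\liminf_{x\to0}z(0,x)>0 .
\end{equation}
The linear operator $\cL=qw^{q-1}\partial_t-\Delta$ has smooth coefficients, also at $x=0$, and $\cL w=0$. In the punctured ball we have $z\ge0$ and, by \eqref{kelvin},
\begin{equation}\label{Lz}
\cL z=q\Big[(\lambda/|x|)^\delta w_\lambda^{q-1}-w^{q-1}\Big](-\partial_tw_\lambda)\ge0 .
\end{equation}
Indeed, the bracket is strictly positive, and $\partial_tw_\lambda\le0$ by Lemma \ref{lem.comp}(ii).

Suppose that $z(0,\cdot)$ vanishes somewhere in the punctured ball. The strong maximum principle gives $z\equiv0$ there for all $t\le0$. By \eqref{Lz}, $w_\lambda$ is stationary there, and so is $w=w_\lambda$. Thus $w$ is stationary on both sides of $\partial B_\lambda$. It is then positive and harmonic in $\RR^d$, hence constant, which contradicts $z\equiv0$. This proves the first claim. The second follows from Hopf's lemma, since $z=0$ on $\partial B_\lambda$.

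For the third, choose $\tau,\eta>0$ with $z\ge\eta$ on $[-\tau,0]\times\partial B_{\lambda/2}$. Let $\zeta$ solve $\cL\zeta=0$ in $(-\tau,0]\times B_{\lambda/2}$, with zero initial value and lateral value $\eta(1+t/\tau)$. Then $\zeta(0,0)>0$. Since $\cL|x|^{2-d}=0$ for $x\ne0$, the maximum principle gives $z+\ve|x|^{2-d}\ge\zeta$ for every $\ve>0$. So $z\ge\zeta$, and \eqref{strict} is proved.

\medskip
\noindent$\bullet$ {\sc Step 3.} {\sl All radii are good.} By the definition of $\lambda$, there are $\lambda_j\downarrow\lambda$, $w^j\in\cA_\infty$ and $|y_j|>\lambda_j$ with
\begin{equation}\label{viol}
w^j_{\lambda_j}(0,y_j)>w^j(0,y_j).
\end{equation}
By Lemma \ref{lem.comp}(i) we may assume that $w^j\to w\in\cA_\infty$. The third claim in \eqref{strict} says that
\[
\liminf_{|y|\to\infty}(|y|/\lambda)^{d-2}w(0,y)>1+2\eta\qquad\text{for some }\eta>0 .
\]
Fix $L>\lambda_1$ so large that $w(0,\cdot)\ge(1+2\eta)(\lambda/L)^{d-2}$ on $\partial B_L$ and $e^{2\lambda_1^2/L}\le1+\eta$. For large $j$, \eqref{superh} and the gradient bound give
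\[
w^j(0,y)\ge(1+\eta)(\lambda_j/|y|)^{d-2}\ge w^j_{\lambda_j}(0,y)\qquad\text{for }|y|\ge L .
\]
So $|y_j|<L$, and we may assume that $y_j\to y$. Then $z(0,y)\ge0$.

The first claim in \eqref{strict} is equivalent to $z(0,\cdot)<0$ outside $\overline{B_\lambda}$. Hence $|y|=\lambda$. Since $w^j_{\lambda_j}=w^j$ on $\partial B_{\lambda_j}$, \eqref{viol} and the mean value theorem along the ray through $y_j$ give $\partial_rz(0,y)\ge0$. This contradicts the second claim. Therefore $\lambda=\infty$.

\medskip
\noindent$\bullet$ {\sc Step 4.} {\sl Conclusion.} For every $\lambda>0$ we now have $\partial_r(w-w_\lambda)\ge0$ on the sphere of radius $\lambda$, that is, $\partial_r\log w\ge-(d-2)/(2\lambda)$. The center is arbitrary, so $|\nabla\log w|\le(d-2)/(2\lambda)$ everywhere. Letting $\lambda\to\infty$ gives $\nabla w=0$, and then $\partial_tw=0$.
\end{proof}

\subsection{\large Proof of Theorem \ref{thm.H2}}

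\noindent$\bullet$ {\sc Step 1.} {\sl The gradient.} Let $D(t,x)=\min\{1-|x|,\sqrt{1+t}\}$. We claim that
\begin{equation}\label{unit}
D\,|\nabla\log w|\le C\quad\text{for every smooth solution }0<w\le1\text{ in }[-1,0]\times\overline{B_1}.
\end{equation}
Otherwise there are such solutions $w_j$ with $N_j=\max D|\nabla\log w_j|\to\infty$. Let the maximum be attained at $(t_j,x_j)$, and put $D_j=D(t_j,x_j)$ and $\rho_j=D_j/N_j$. For $|x-x_j|\le D_j/2$ and $t_j-D_j^2/2\le t\le t_j$ we have $D\ge D_j/2$, and hence $|\nabla\log w_j|\le2/\rho_j$.

Apply \eqref{rescale} at $(t_j,x_j)$ with $\rho=\rho_j$. Since $a\le1$, the new solutions belong to $\cA_{N_j/2}$. Their gradients at $(0,0)$ have length $1$. This contradicts Lemma \ref{lem.comp}(i) and Proposition \ref{prop.Liou}.

\medskip
\noindent$\bullet$ {\sc Step 2.} {\sl The time derivative.} By Lemma \ref{lem.comp}(i), there are $N_0,C<\infty$ such that $|\Delta w(0,0)|\le C$ for all $w\in\cA_{N_0}$. If $w$ is as in \eqref{unit}, then \eqref{rescale} at $(0,0)$, with a small $\rho=\rho(m,d)$, maps it into $\cA_{N_0}$. Hence, at $(0,0)$,
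\[
|\partial_t(u^{1-m})|=(1-m)\,|\Delta w|/w\le C .
\]
For $x\in B_{2R}$, we rescale these two bounds to the cylinder $[t-M^{1-m}\ell^2/4,\,t]\times\overline{B_{\ell/2}(x)}$. This gives \eqref{grad} for positive smooth solutions. The general case follows by approximation with data $u+\ve$.

\medskip
\noindent$\bullet$ {\sc Step 3.} {\sl The Harnack inequality.} Let $R=1$ and $b=\max_{\overline{B_1}}u(t)=u(t,x_1)$. We may assume that $b>0$. Put $\theta=b^{1-m}\ell^2\le t$ and $K=B_\ell(x_1)\cap B_1$, so that $|K|\ge c\ell^d$. By \eqref{grad} there are $c_0\in(0,1/4)$ and $c_1>0$ such that
\[
u(s')\ge c_1b\ \text{ in }K\qquad\text{whenever }|s'-t|\le2c_0\theta,\ s'\le T .
\]
Let $|s-t|\le c_0\theta$. We apply Theorem \ref{thm.low} with initial time $s-\eta\theta$, where $\eta\le c_0$. If $E$ is admissible for $\cP(C\eta\theta)$, then \eqref{capsize} gives
\[
c_1b\,|K\setminus E|\le C(\eta\theta)^\ka\ell^{d-2\ka}=C\eta^\ka b\,\ell^d .
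\]
For small $\eta=\eta(m,d)$ this forces $|E|\ge|K|/2$, and so $\Cp_1(E)\ge c\,\omega(\ell)$. Therefore
\[
\inf_{B_2}u(s)\ge c\,\theta^\ka\omega(\ell)^q=c\,b\,\ell^{2\ka}\omega(\ell)^q=\frac{c\,b}{\cH(1/\ell)} .
\]

\noindent$\bullet$ {\sc Step 4.} {\sl Optimality.} Take the minimal solution with $R=1$ and datum $\one_{B_\rho}$, $\rho$ small, at time $t=c_2\rho^2$. Then $M=1$ and $\ell\asymp\rho$. Since $\cN(u_0;B_\rho)\ge c\rho^{2\ka}$, Theorem \ref{thm.up}(ii) gives $\sup_{B_{2\rho}}v(t)\ge c$ if $c_2$ is small. By \eqref{twosided}, $\inf_{B_2}v(t)\le C\rho^{2\ka}\omega(\rho)^q=C/\cH(1/\rho)$. As in Theorem \ref{thm.H1}, $R$ may then be decreased slightly.\qed

\subsection{\large Proof of Theorem \ref{thm.fail}}

The solution is radially nonincreasing. Suppose that $u(t,0)\le\Lambda\inf_{B_r}u(t)$ for all $t$ near $T$. Theorem \ref{thm.up}(ii), on the interval $[t,T]$ and the ball $B_{r/2}$, gives $\inf_{B_r}u(t)\le C_r(T-t)^\ka$. By comparison, Lemma \ref{lem.ext} and \eqref{NLp} give $T-t\le Cu(t,0)^{1-m}$. So the function
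\[
V(s,x)=(T-t)^{-\ka}u(t,x),\qquad s=-\log(T-t),
\]
is, for large $s$, bounded in $B_1$ and bounded away from zero in $B_r$. It solves $\partial_sV=\Delta V^m+\ka V$. The energy inequality of Berryman and Holland \cite{BH} reads
\[
\frac{{\rm d}}{{\rm d}s}\int_{B_1}\Big(\frac12|\nabla V^m|^2-\frac{\ka m}{m+1}V^{m+1}\Big)\le-\frac{4m}{(m+1)^2}\int_{B_1}\big|\partial_sV^{\frac{m+1}2}\big|^2 .
\]
Since $V$ is bounded, the energy is bounded below and the last integral controls $\|\partial_sV\|_2^2$. So there are $s_j\to\infty$ such that $\|\partial_sV(s_j)\|_2\to0$ and $V^m(s_j)$ converges weakly in $H^1_0(B_1)$ and a.e. The limit $W\ge0$ is bounded, is not identically zero, and solves $-\Delta W=\ka W^q$. Since $q\ge(d+2)/(d-2)$, Pohozaev's theorem \cite{Po} excludes such a solution in a ball.\qed

\section{\large Concluding section}

\subsection{\large Panorama and open problems}

\begin{itemize}
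\item[(I)] {\sl The range $m_s<m<1$.} Parts I and II apply, and bounded solutions satisfy the Harnack inequality up to extinction. By \eqref{grad}, a bounded local solution that vanishes at an interior point at time $T$ is $O((T-t)^\ka)$ on compact sets. The constant $C$ in Theorem \ref{thm.H2} comes from a compactness argument and is not explicit.

\item[(II)] {\sl The range $0<m\le m_s$.} Parts I and II and Theorem \ref{thm.H1} apply, but the quotient $\sup u/\inf u$ may be unbounded near extinction. {\sl We do not know its largest possible rate of growth.}

\item[(III)] {\sl The range $m\le0$,} where the equation is $\partial_tu=\nabla\cdot(u^{m-1}\nabla u)$. Theorem \ref{thm.H2} fails here too. The solution of $f'=-f^{1-m}(1-f)$, $f(0)=1/2$, is positive on $\RR$ and decreases from $1$ to $0$. The solutions $f(kx_1+k^2t)$ are bounded by $1$ and equal $1/2$ at the origin, while their infimum over any ball $B_r(0)$ at $t=0$ tends to $0$ as $k\to\infty$. The $L^p$ smoothing effect of \cite{BV} does hold in this range, {\sl but we have no analogue of Theorem \ref{thm.up}.}
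\end{itemize}

\subsection{\large Short review of related works}

\begin{itemize}
\item The minimal problem, and the combination of a flux identity with reflection and time monotonicity, come from \cite{BV}. There the flux is integrated up to the extinction time. Lemmas \ref{lem.below} and \ref{lem.above} evaluate it over any initial time interval. Inequalities like \eqref{green} are the basis of the Green function method, see \cite{BF,BII}.

\item The capacity of order $(2,\ka)$ was used by Baras and Pierre \cite{BP} for removable singularities of $\Delta W=W^q$, and by Pierre \cite{Pi} to decide which measures are initial data for the FDE. Labutin \cite{La} obtained two-sided capacitary estimates for large solutions of the elliptic equation. The link between domination by capacity and \eqref{MV} is due to Maz'ya and Verbitsky \cite{MV}.

\item For $m>m_s$, a Harnack principle up to extinction is known for the homogeneous Dirichlet problem \cite{DKV}. It relies on the global energy, which local solutions do not have. Concentration at extinction for $m\le m_s$ is a known phenomenon, see \cite{GK,BF}. Theorem \ref{thm.fail} records it in the form that we need.

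\item Moving spheres were developed for elliptic Liouville theorems in \cite{LZhu,LZ}. For $m=m_s$, conformal invariance gives Harnack inequalities for global solutions \cite{Ye,DPS,JX}. In Proposition \ref{prop.Liou} there is no such invariance, and the sign of $\partial_tw$ takes its place. The passage from a Liouville theorem to a local estimate follows the scheme of \cite{PQS}.
\end{itemize}

\section*{\large Appendixes}

The following facts are classical, see \cite{AH,MV,KV}. We include the proofs for our normalization $R=1$, $B=B_5$.

\subsection*{\large A1\; Capacity and measure: proof of \eqref{capsize}}

Let $k(y)=(\rho+|y|)^{2-d}$. A computation gives $\int_Bk(y-x)^q\rd y\asymp\omega(\rho)^{1-q}$ for $|x|\le2$. Let $|E|=|B_\rho|$, and let $g$ be as in the definition of $\Cp(E)$, with symmetric decreasing rearrangement $g^*$. By the Riesz rearrangement inequality,
\[
|E|\le\int_EIg\le\int_Bg^*\,I\one_{B_\rho}\le C\rho^d\int_Bg^*k\le C\rho^d\,\|g\|_\ka\,\omega(\rho)^{-1/\ka}.
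\]
This is the first bound. For the second we may assume that $|x|\le2$. The function $g=C\omega(\rho)^{q-1}k(\cdot-x)^{q-1}\one_B$ satisfies $Ig\ge1$ in $B_\rho(x)$ and $\int g^\ka\le C\omega(\rho)$.\qed

\subsection*{\large A2\; Test functions: proof of \eqref{test}}

Choose $g$ as in the definition of $\Cp(E)$, with $\int g^\ka<\gamma$. Let $g_j$ be mollifications of $g$ and $U_j=Ig_j$, so that $U_j\to Ig$ a.e. Let $H:\RR\to[0,1]$ be smooth, with $H=0$ on $(-\infty,1/2]$ and $H=1$ on $[1,\infty)$. Let $\chi\in C_c^\infty(B_{3/2})$ be a cut-off equal to $1$ in $B_1$, and put $\varphi_j=\chi H(U_j)$.

Hedberg's inequality \cite[Section 3.1]{AH} gives $|\nabla U_j|^2\le CU_j\,\mathcal Mg_j$, where $\mathcal M$ is the Hardy--Littlewood maximal operator. We have $H(U_j)\le2U_j$, and $H',H''$ vanish on $[1,\infty)$. Hence
\[
\Gamma_j\le C\big(U_j+|\nabla U_j|+\mathcal Mg_j\big)\one_{B_{3/2}} .
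\]
Young's convolution inequality and the maximal theorem give $\|\Gamma_j\|_\ka\le C\|g\|_\ka$.\qed

\subsection*{\large A3\; The iterated potential: proof of \eqref{MV}}

By homogeneity we take $N=1$. Put $\mu=f\rd x$ and $\nu=\one_B(If)^q\rd x$. If $g\ge0$ vanishes outside $B$ and $\|g\|_\ka=1$, then $\mu(K\cap\{Ig>s\})\le\min\{\mu(K),s^{-\ka}\}$ for every set $K$. Integration in $s$ gives $\int_KIg\rd\mu\le q\,\mu(K)^{1/q}$. By duality,
\[
\int_B\big(I(f\one_K)\big)^q\le C\mu(K).
\]

Fix $x\in B$ with $If(x)<\infty$, and let $\Theta(r)=\int_r^\infty\mu(B_\rho(x))\rho^{1-d}\rd\rho$. Then $\Theta(0)$ is a constant multiple of $If(x)$. By \eqref{capsize}, $\mu(B_\rho(x))\le C\rho^{d-2\ka}$ for $\rho\le10$, and $\mu(\RR^d)\le C$. So $\Theta(r)\le Cr^{2-2\ka}$, that is, $r^2\Theta(r)^{q-1}\le C$, for $r\le10$.

Splitting $f$ into its parts inside and outside $B_{2r}(x)$, we get
\[
\nu(B_r(x))\le C\mu(B_{2r}(x))+Cr^d\,\Theta(r)^q .
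\]
Also $\nu(\RR^d)\le C\mu(\RR^d)\le C\Theta(0)$. Therefore
\[
I\nu(x)=C\int_0^\infty\nu(B_r(x))r^{1-d}\rd r\le C\Theta(0)+C\int_0^{10}r\,\Theta^q\rd r .
\]
An integration by parts shows that the last integral equals
\[
50\,\Theta(10)^q+\frac q2\int_0^{10}r^2\Theta^{q-1}|\Theta'|\rd r\le C\Theta(0).
\]
This proves \eqref{MV}.\qed

\end{document}
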